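# Pseudocycles of arbitrary codimension and the sharp form of the pseudocycle–homology theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinger proved that oriented pseudocycles in a smooth manifold, with limit sets of codimension 2, compute integral homology. We compute the pseudocycle groups for every codimension $r\ge2$ and every stable normal structure $B$. They are the homology groups of the Postnikov section $\tau_{\le r-2}MB$. This remains true when limit sets are controlled only in covering dimension, and the target may be any locally triangulable space. We determine exactly which codimension conditions give integral homology. We also classify embedded pseudocycles up to embedded concordance.

## 1. Introduction

### 1.1 Previous results

Manifolds are second countable. The *limit set* of a map $f:M\to X$ is
$$\operatorname{Bd}f=\bigcap_{C\subset M\text{ compact}}\overline{f(M\setminus C)}.$$
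A classical $k$-pseudocycle in a smooth manifold $X$ is a smooth map from an oriented $k$-manifold, with precompact image, whose limit set lies in a smooth image of a $(k-2)$-manifold. Bordisms may have limit sets of dimension $k-1$.

The best previous results I know are the following.

* The group of classical pseudocycles is $H_k(X;\mathbb Z)$. This is due to Schwarz [S] and Kahn [K] for compact $X$, and to Zinger [Z] in general. Cattalani and Zinger [CZ] showed that dropping precompactness gives Borel–Moore homology.
* Homology classes can be *defined* under weaker hypotheses. See the remarks in [Z, §1.2], and the use of Steenrod homology by Ionel and Parker [IP].
* Almgren, Browder, Caldini and De Lellis [ABCD] showed that integral classes of positive codimension in a closed oriented manifold have embedded representatives with singular set of codimension 5, and that 5 is optimal. They also control volume, which we do not consider.
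* Tene [Te] identified the bordism of compact $B$-stratifolds with singular part of high codimension with Postnikov sections of $MB$; see also [Kr]. This is the model for Theorem 1. A pseudocycle, however, comes with no stratified compactification, and its ends and limit set can be wild.

### 1.2 Definitions

We work in either of two settings.

**(T)** $X$ is *locally triangulable*: it is second countable, Hausdorff and finite-dimensional, and every point has an open neighbourhood homeomorphic to a locally finite simplicial complex. Maps to $X$ are continuous. A closed set is *$e$-small* if its covering dimension is at most $e$. Examples include algebraic varieties and all topological manifolds, triangulable or not.

**(S)** $X$ is a smooth manifold without boundary and maps to $X$ are smooth. For closed sets, *$e$-small* has any one fixed meaning among the following:

1. contained in a smooth image of an $e$-manifold (Zinger's condition);
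2. of zero $(e+1)$-dimensional Hausdorff measure;
3. of covering dimension at most $e$.

For $e<0$, only the empty set is $e$-small. We write $\dim$ for covering dimension. Szpilrajn's theorem and the countable sum theorem [HW] give the following in all cases.

**(D1)** An $e$-small set has $\dim\le e$ and is $(e+1)$-small. Closed subsets and finite unions of $e$-small sets are $e$-small.

**(D2)** A closed set covered by an $e$-small set and countably many simplices of dimension $\le e$ (smooth simplices in (S)) is $e$-small.

We treat two support conventions together. Let $F$ be a spectrum.

* In the *compact convention*, the *admissible* subsets of $X$ are the compact ones, and $F_k(X)$ is the usual $F$-homology.
* In the *closed convention*, all closed sets are admissible, and $F_k(X)$ means locally finite $F$-homology.

Fix a fibration $B\to BO$ with Thom spectrum $MB$. A *$B$-manifold* is a smooth manifold with a $B$-structure on its stable normal bundle.

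**Definition.** Let $a,b\ge2$ and $b\le a+1$. A *$k$-pseudocycle of codimension $a$* is a map $f:M\to X$ from a $k$-dimensional $B$-manifold without boundary, such that $\overline{f(M)}$ is admissible and $\operatorname{Bd}f$ is $(k-a)$-small.

The group $\mathcal H^{a,b}_k(X;B)$ consists of these pseudocycles, modulo $B$-bordisms whose image has admissible closure and whose limit set is $(k+1-b)$-small. We put $\mathcal H^r_k=\mathcal H^{r,r}_k$, and omit $B$ when $B=BSO$.

The condition $b\le a+1$ ensures that cylinders are allowed as bordisms. To glue smooth bordisms, first make them constant along collars by precomposing with a proper surjection of the domain. This does not change the limit set. Zinger's group is $\mathcal H^2_k(X)$ in setting (S), with meaning 1 and the compact convention.

### 1.3 New results

Let $\tau_{\le m}$ denote the Postnikov section that keeps the homotopy groups in degrees $\le m$.

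**Theorem 1.** *In each setting and convention, for every $B$, $r\ge2$ and $k\geq 0$, there is an isomorphism*
$$\Phi:\mathcal H^r_k(X;B)\longrightarrow(\tau_{\le r-2}MB)_k(X).$$
*It is compatible with decreasing $r$. If $g:X\to X'$ is a map (proper in the closed convention), then $\Phi(gf)=g_*\Phi(f)$ whenever $f$ and $gf$ are pseudocycles.*

For smooth $g$ and meanings 1 or 2, $gf$ is automatically a pseudocycle. The theorems of [Z] and [CZ] are the case $B=BSO$, $r=2$, setting (S), meaning 1. Already for $B=BSO$ and $r=2$, Theorem 1 extends them to singular targets and wild limit sets. Local triangulability cannot be replaced by the ENR property (§4.3).

**Theorem 2.** *The forgetful map $\mathcal H^{a,b}_k(X)\to\mathcal H^2_k(X)\cong H_k(X;\mathbb Z)$ is an isomorphism for all $X$ and $k$ if and only if $a\le5$ and $b\le5$.*

Thus Zinger's bounds $(k-2,\,k-1)$ for cycles and bordisms can be replaced by $(k-5,\,k-4)$, and neither can be lowered further. The case $(a,b)=(2,3)$ shows that homologous classical pseudocycles are joined by a bordism whose limit set has dimension at most $k-2$.

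**Theorem 3.** *Use the compact convention, and put*
$$\mu_r=\prod_{p\text{ odd prime}}p^{\lfloor (r-2)/(2p-2)\rfloor}.$$
*For every $X$ and $x\in H_k(X;\mathbb Z)$, the class $\mu_rx$ is represented by an oriented pseudocycle of codimension $r$. If $\mu_r\nmid N$, there is a class $x$ on a closed stably parallelizable manifold such that $Nx$ has no such representative.*

These constants, and the stable homotopy computation behind them, are due to Buchstaber and Brumfiel in their work on Steenrod's problem; see [R, §1]. The new point is that they are the exact constants for pseudocycles, even with wild limit sets. We include a proof.

For the last theorem we work in setting (S), with $\dim X=n>k$ and $c=n-k$. An *embedded pseudocycle of codimension $r$* is an oriented $k$-submanifold $M\subset X$ with $\overline M$ admissible and $\overline M\setminus M$ $(k-r)$-small.

A *concordance* from $M_0$ to $M_1$ is an oriented $(k+1)$-submanifold $W\subset X\times\mathbb R$ such that:

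* $\overline W\setminus W$ is $(k+1-r)$-small;
* $W\subset A\times\mathbb R$ for some admissible $A$;
* for some $\varepsilon>0$, $W$ agrees with $M_0\times\mathbb R$ where $t<\varepsilon$, and with $M_1\times\mathbb R$ where $t>1-\varepsilon$.

Let $\mathcal E^r_k(X)$ be the set of concordance classes.

**Theorem 4.** *For $2\le r\le5$, the map $\Phi:\mathcal E^r_k(X)\to H_k(X;\mathbb Z)$ is a bijection. Here $X$ need be neither compact nor orientable.*

*For every $r\ge2$, $\mathcal E^r_k(X)$ is in bijection with the homotopy classes of admissibly supported sections of*
$$\widetilde X\times_{\mathbb Z/2}\tau_{\le c+r-2}MSO(c)\longrightarrow X,$$
*where $\widetilde X$ is the orientation cover and $\mathbb Z/2$ reverses orientations. For closed oriented $X$, this set is $[X,\tau_{\le c+r-2}MSO(c)]$.*

For closed oriented $X$, surjectivity in the first statement follows from [ABCD]. To my knowledge, injectivity and the general classification are new.

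## 2. Standard tools

Let $Y$ be homeomorphic to a locally closed subset of a Euclidean space. Write $F^{lf}_j(Y)$ for the reduced Steenrod $F$-homology of its one-point compactification [KKS]. For $F=H\mathbb Z$ this is Borel–Moore homology. We use four standard properties.

**(L1)** There are push-forwards along proper maps and restrictions to open subsets, and these commute. For closed $Z\subset Y$ there is a natural exact sequence
$$\cdots\to F^{lf}_j(Z)\to F^{lf}_j(Y)\to F^{lf}_j(Y\setminus Z)\to F^{lf}_{j-1}(Z)\to\cdots.$$
Hence there is a Mayer–Vietoris sequence for two closed sets.

**(L2)** The theory is natural in $F$, and cofibre sequences of spectra give long exact sequences.

**(L3)** It agrees with $F$-homology on finite polyhedra, and takes countable disjoint unions to products.

**(L4)** If $Y$ is closed in an open set $O\subset\mathbb R^N$, then $F^{lf}_j(Y)\cong F^{N-j}(O,O\setminus Y)$.

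Let $\Omega_k^{lf}(Y)$ be the bordism group of continuous proper maps from $k$-dimensional $B$-manifolds to $Y$. A $B$-manifold has a fundamental class in $MB^{lf}_k$, dual under (L4) to the Thom class of its normal bundle. Pushing it forward gives a homomorphism
$$\Omega^{lf}_k(Y)\longrightarrow MB^{lf}_k(Y),\tag{2.1}$$
which commutes with proper push-forward and open restriction.

**Pontryagin–Thom theorem.** *If $Y\subset\mathbb R^N$ is a smooth $N$-dimensional submanifold with boundary, not necessarily compact, then (2.1) is an isomorphism.*

This is the usual geometric description of cobordism cohomology; compare [Th] and [Q, §1]. We recall why compactness is not needed. By (L4) the target is $MB^{N-k}(Y,\partial Y)$. Since $Y$ is finite-dimensional, for large $j$ this is the set of homotopy classes of maps
$$\big(Y\times D^j,\partial(Y\times D^j)\big)\to(MB_{N+j-k},\infty).$$
Transversality identifies these with cobordism classes of $B$-submanifolds of $Y\times D^j$ that are closed subsets and miss the boundary. Such submanifolds project properly to $Y$. Conversely, for large $j$, every proper map to $Y$ can be pushed off $\partial Y$, smoothed, and lifted to such an embedding. The same holds for bordisms, relative to their ends.

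## 3. Proof of Theorem 1

For a spectrum $F$ and an integer $e$, define
$$F_j[e]=\operatorname*{colim}_{A,\,Z}F_j^{lf}(A\setminus Z).$$
Here $A$ runs over the admissible sets and $Z$ over the $e$-small sets in $X$. Enlarging $A$ induces push-forward, and enlarging $Z$ induces restriction. The colimit is filtered, so it preserves exact sequences.

The space $X$ is finite-dimensional, locally compact and locally contractible, so it is an ENR. Embed it as a closed subset of $\mathbb R^N$, with a neighbourhood retraction $\rho$. For each admissible $A$, choose a smooth codimension-zero submanifold with boundary $D\supset A$, closed in $\mathbb R^N$, on which $\rho$ is defined and moves points by less than 1. Take $D$ compact if $A$ is compact.

Then $\rho|_D$ is proper and $\rho(D)$ is admissible. The inclusion $A\setminus Z\subset\rho(D)\setminus Z$ factors through proper maps
$$A\setminus Z\longrightarrow D\setminus\rho^{-1}(Z)\longrightarrow\rho(D)\setminus Z.\tag{3.1}$$
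Taking $Z=\emptyset$ and using (L3) gives $F_j[-1]=F_j(X)$ in the compact convention. In the closed convention this holds by definition.

**Lemma 1.** *$MB_k[e]$ is the group of maps from $k$-dimensional $B$-manifolds to $X$ with admissible image closure and $e$-small limit set, modulo bordisms satisfying the same two conditions. Consequently*
$$\mathcal H^{a,b}_k(X;B)=\operatorname{im}\big(MB_k[k-a]\to MB_k[k+1-b]\big).\tag{3.2}$$

*Proof.* For closed $Z\subset X$, we have $\operatorname{Bd}f\subset Z$ exactly when
$$f_Z:M\setminus f^{-1}(Z)\to X\setminus Z$$
is proper. So $f\mapsto f_Z$ defines a homomorphism from the stated group to $\operatorname{colim}\Omega_k^{lf}(A\setminus Z)$.

Its inverse regards a proper map to $A\setminus Z$ as a map to $X$. Indeed, if $\operatorname{Bd}f\subset Z$, then $f$ and $f_Z$ are joined by the bordism
$$(M\times[0,1])\setminus(f^{-1}(Z)\times\{1\}),$$
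whose limit set lies in $Z$. This bordism also appears in [CZ, §1.1].

In setting (S), using smooth rather than continuous maps does not change the colimit. A sufficiently close Whitney approximation of a proper map to $X\setminus Z$ is properly homotopic to it, within a prescribed admissible neighbourhood of $A$. The same holds for bordisms relative to their ends.

Finally, (2.1) is an isomorphism for the middle space of (3.1). It therefore induces an isomorphism $\operatorname{colim}\Omega_k^{lf}(A\setminus Z)\cong MB_k[e]$. Formula (3.2) now restates the definition of $\mathcal H^{a,b}_k$. ∎

**Lemma 2.** *Suppose $\pi_iF=0$ for $i>m$. If $A$ is admissible and $Z$ is $e$-small, then*
$$F^{lf}_k(A)\to F^{lf}_k(A\setminus Z)$$
*is injective for $k>e+m$ and bijective for $k>e+m+1$. The same holds for $F_k(X)\to F_k[e]$.*

*Proof.* Put $C=A\cap Z$, a closed subset of $\mathbb R^N$ with $\dim C\le e$. By Alexander duality,
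$$H_i(\mathbb R^N,\mathbb R^N\setminus C;\mathbb Z)\cong\check H_c^{N-i}(C;\mathbb Z)=0\qquad(i<N-e).$$
By the stable Hurewicz theorem, the suspension spectrum of this pair has no homotopy below degree $N-e$. If $j>e+m$, the spectrum $\Sigma^{N-j}F$ has homotopy only below degree $N-e$. Every map from the first spectrum to the second is then null.

By (L4), $F_j^{lf}(C)=0$ for $j>e+m$. Apply (L1), and then pass to the colimit. ∎

The next lemma is the main step. We triangulate the complement of the limit set, so no regularity of the limit set itself is needed.

**Lemma 3.** *Suppose $\pi_iF=0$ for $i\le m$. Then $F_j[e]=0$ for $j\le e+m+1$.*

*Proof.* For open $O\subset X$, let $G_j(O)$ be the colimit of $F_j^{lf}(A\setminus Z)$ over admissible $A\subset O$ and all $e$-small $Z\subset X$. Thus $G_j(X)=F_j[e]$. Assume throughout that $j\le e+m+1$.

*Step 1: $G_j(O)=0$ if $O$ is triangulable.* Let $\alpha\in F_j^{lf}(A\setminus Z)$. Choose an admissible $A'\subset O$ containing $A$ in its interior.

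Open subsets of polyhedra are triangulable. Choose a triangulation of $O\setminus Z$, smooth in setting (S), so fine that every closed simplex meeting $A$ lies in $A'$. Let $K$ be the union of these simplices. Then $A\setminus Z\subset K\subset A'\setminus Z$, and $K$ is closed in $X\setminus Z$.

Let $K^{(e)}$ be the $e$-skeleton, which is empty if $e<0$. The set $Z'=Z\cup K^{(e)}$ is closed in $X$, and it is $e$-small by (D2). There are closed inclusions
$$A\setminus Z'\subset K\setminus K^{(e)}\subset A'\setminus Z'.$$
So the image of $\alpha$ in $F_j^{lf}(A'\setminus Z')$ comes from $F_j^{lf}(K\setminus K^{(e)})$.

The space $K\setminus K^{(e)}$ has a finite filtration by closed sets, whose successive differences are countable disjoint unions of open $i$-cells with $i\ge e+1$. By (L1) and (L3), $F_j^{lf}$ of such a difference is a product of copies of $\pi_{j-i}F$. This vanishes because $j-i\le m$. Hence $F_j^{lf}(K\setminus K^{(e)})=0$, and $\alpha$ is zero in the colimit.

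*Step 2: patching.* Let $O_1,O_2$ be open. By normality, every admissible subset of $O_1\cup O_2$ has the form $A_1\cup A_2$ with $A_i\subset O_i$ admissible. Every admissible subset of $O_1\cap O_2$ has the form $A_1\cap A_2$. The colimit of the Mayer–Vietoris sequences in (L1) therefore gives an exact sequence
$$G_j(O_1)\oplus G_j(O_2)\to G_j(O_1\cup O_2)\to G_{j-1}(O_1\cap O_2).$$
If $O_2$ is triangulable, so is $O_1\cap O_2$. By Step 1 and induction, $G_j$ vanishes on every finite union of triangulable open sets.

Finally, $X$ is such a union. Since $X$ is finite-dimensional and metrizable, a cover by triangulable open sets has an open refinement consisting of finitely many families, each of pairwise disjoint sets. The union of each family is triangulable. ∎

**Proposition 4.** *Let $0\le m\le m'$, and suppose $\pi_iMB=0$ for $m<i\le m'$. If $m+2\le a,b\le m'+2$ and $b\le a+1$, then*
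$$\mathcal H_k^{a,b}(X;B)\cong(\tau_{\le m}MB)_k(X).$$

*Proof.* Put $P=\tau_{\le m}MB$, and let $Q$ be the fibre of $MB\to P$. Then $\pi_iQ=0$ for $i\le m'$. Put $e=k-a$ and $e'=k+1-b$, and consider the commutative square
$$\begin{array}{ccc}MB_k[e]&\longrightarrow&MB_k[e']\\ \downarrow&&\downarrow\\ P_k[e]&\longrightarrow&P_k[e'].\end{array}$$

Since $a\le m'+2$, Lemma 3 gives $Q_{k-1}[e]=0$, so the left map is surjective. Since $b\le m'+2$, it gives $Q_k[e']=0$, so the right map is injective. The two horizontal maps therefore have isomorphic images. By (3.2), the upper image is $\mathcal H_k^{a,b}(X;B)$.

Since $a,b\ge m+2$, Lemma 2 shows that $P_k(X)\to P_k[e]$ is bijective and that $P_k(X)\to P_k[e']$ is injective. So the lower image is $P_k(X)$. ∎

*Proof of Theorem 1.* Apply Proposition 4 with $m=m'=r-2$ and $a=b=r$.

The resulting isomorphism has the following description. Put $A=\overline{f(M)}$ and $Z=\operatorname{Bd}f$. By Lemma 2, there is a unique $x_f\in P_k^{lf}(A)$ whose restriction to $A\setminus Z$ is the class of the proper map $f_Z$. Then $\Phi(f)$ is the image of $x_f$ in $P_k(X)$.

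Uniqueness gives compatibility with decreasing $r$. For naturality, put $Z'=\operatorname{Bd}(gf)$, so that $Z\subset g^{-1}(Z')$. By (L1), $g_*x_f$ restricts on $g(A)\setminus Z'$ to the class of $(gf)_{Z'}$. Hence $g_*x_f=x_{gf}$. ∎

In the classical case $\Phi$ is Zinger's map, since both are characterized by agreeing with the fundamental class of $f$ modulo small neighbourhoods of $\operatorname{Bd}f$.

## 4. Sharpness

### 4.1 Proof of Theorem 3

Put $m=r-2$ and $P=\tau_{\le m}MSO$, and let $u:P\to H\mathbb Z$ be the truncation. By Theorem 1, the classes represented by pseudocycles of codimension $r$ are exactly those in the image of $u_*:P_k(X)\to H_k(X;\mathbb Z)$. For an odd prime $p$, put $t=\lfloor m/(2p-2)\rfloor$.

*Upper bound.* We use three classical facts.

* The map $MSO_{(2)}\to H\mathbb Z_{(2)}$ has a section [W].
* For odd $p$ there is a map $BP\to MSO_{(p)}$ that is the identity on $\pi_0=\mathbb Z_{(p)}$. The groups $\pi_iBP$ are finitely generated free $\mathbb Z_{(p)}$-modules, and vanish unless $2p-2$ divides $i$ [BP].
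* For $j>0$, the group $H^j(H\mathbb Z;\mathbb Z_{(p)})$ is killed by $p$ (Cartan; see [Ko]).

Let $C=\operatorname{coker}u_*$. The first fact gives $C_{(2)}=0$.

For odd $p$, the Postnikov tower of $\tau_{\le m}BP$ has $t$ nontrivial stages above $H\mathbb Z_{(p)}$. The obstruction to lifting a map from $H\mathbb Z$ through one stage is additive in the map, and lies in a group $H^{i+1}(H\mathbb Z;\pi_iBP)$ that is killed by $p$. So $p^t:H\mathbb Z\to H\mathbb Z_{(p)}$ lifts to $\tau_{\le m}BP$, and hence to $P_{(p)}$. Thus $p^tC_{(p)}=0$ for every odd $p$, and $\mu_rC=0$.

*Lower bound.* Take $c\ge m+3$. Let $K$ be the $(c+m+2)$-skeleton of a finite-type model of $K(\mathbb Z,c)$, with fundamental class $\iota$. Put $Y=\Sigma^{-c}\Sigma^\infty K$. The map $\iota:Y\to H\mathbb Z$ is $(m+1)$-connected.

Let $X$ be the double of a smooth regular neighbourhood of $K$ in some $\mathbb R^n$, after replacing $K$ by a homotopy equivalent finite polyhedron. It is closed and stably parallelizable, and it retracts onto $K$. Atiyah duality gives $F_{n-c}(X)\cong F^c(X)$, naturally in $F$. Let $x\in H_{n-c}(X;\mathbb Z)$ be dual to the pullback of $\iota$.

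Suppose $Nx\in\operatorname{im}u_*$. Dualizing and restricting to $K$ gives a map $g:Y\to P$ that is multiplication by $N$ on $\pi_0$. For $i\le m$, define $\lambda$ to be the composite
$$H_i(MSO;\mathbb Z)\cong\pi_i(MSO\wedge Y)\xrightarrow{1\wedge g}\pi_i(MSO\wedge P)\cong\pi_i(MSO\wedge MSO)\to\pi_iMSO.$$
The two isomorphisms hold by connectivity, and the last map is multiplication. If $h$ is the Hurewicz map, then $\lambda h(\alpha)=N\alpha$.

The total Chern class of $\mathbb{CP}^{p-1}$ is $(1+y)^p$ with $y^p=0$, so it is $1$ modulo $p$. All Chern numbers of $\mathbb{CP}^{p-1}$ are therefore divisible by $p$. So its Hurewicz image is divisible by $p$ in $H_*(MU;\mathbb Z)$, and hence in $H_*(MSO;\mathbb Z)$.

Take $\alpha=[\mathbb{CP}^{p-1}]^t$, which has degree at most $m$. Since $h$ is multiplicative, $h(\alpha)=p^tz$ for some $z$. Hence $N\alpha=p^t\lambda(z)$. The signature of $\alpha$ is 1, so $p^t\mid N$. This holds for every odd $p$, so $\mu_r\mid N$. ∎

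### 4.2 Proof of Theorem 2

We have $\pi_0MSO=\mathbb Z$, $\pi_iMSO=0$ for $i=1,2,3$, and $\pi_4MSO=\mathbb Z$ [Th]. For $a,b\le5$, apply Proposition 4 with $m=0$ and $m'=3$.

If $a\ge6$, then $3\mid\mu_a$, and surjectivity fails on a closed manifold by Theorem 3.

If $b\ge6$, then $a\ge5$. Take $X$ to be a point and $k=4$. All cycles and bordisms then have empty limit set, so they are compact. Thus $\mathcal H_4^{a,b}(\mathrm{pt})=\pi_4MSO=\mathbb Z$, whereas $H_4(\mathrm{pt})=0$. ∎

### 4.3 Theorem 1 fails for general ENRs

Attach a 2-cell to $D^6$ along a continuous surjection $S^1\to D^6$. The result $X$ is a compact 6-dimensional ANR by the adjunction theorem for ANRs, so it is an ENR. It is homotopy equivalent to $S^2$, so $H_6(X)=0$. The open 2-cell is dense in $X$.

Let $g:S^2\to X$ be the characteristic map of the 2-cell on one hemisphere, and let it send the other hemisphere into $D^6$. We claim that
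$$f=g\circ\mathrm{pr}:\mathbb{CP}^2\times S^2\to X$$
is nonzero in $\mathcal H^2_6(X)$, defined as in (T).

Suppose there is a null-bordism whose limit set has dimension at most 5. This closed set is not all of $X$, so it misses an open disc in the 2-cell. The null-bordism is proper over that disc. Smooth it there relative to the boundary, and take the preimage of a regular value. This is a compact oriented 5-manifold with boundary $\mathbb{CP}^2$, which is impossible.

## 5. Proof of Theorem 4

Put $d=k-r$ and $q=c+r-2$, so that $d=n-q-2$.

### 5.1 Sections

Let $T$ be the Thom space of the tautological bundle over the Grassmannian of oriented $c$-planes in $\mathbb R^L$, with $L$ large compared with $n$ and $r$. Reversing orientations gives an involution of $T$ that fixes the base point $\infty$.

Attach free $\mathbb Z/2$-orbits of cells of dimension $\ge q+2$ to kill the homotopy groups above degree $q$. The result $P\supset T$ is our model of $\tau_{\le q}MSO(c)$, and the pair $(P,T)$ is $(q+1)$-connected. The space $P$ is connected and simple: it is simply connected if $c\ge2$, and is a $K(\mathbb Z,1)$ if $c=1$.

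Let $\mathcal T\subset\mathcal P$ be the associated bundles $\widetilde X\times_{\mathbb Z/2}T$ and $\widetilde X\times_{\mathbb Z/2}P$. We also pull them back to $X\times\mathbb R$. A section over an open subset of $X$, or a homotopy of such sections, is *admissible* if it equals $\infty$ outside some admissible $A\subset X$. Over $X\times\mathbb R$ we use $A\times\mathbb R$.

A section of $\mathcal T$ is *transverse* if it is smooth near its zero set and transverse to the zero section. Its zero set is then a submanifold of codimension $c$, closed in the domain of the section. The twisting orients the sum of its normal bundle and $TX$, and hence orients the submanifold.

We use the following parts of Thom's construction [Th]; see [GJS] for the twisted version. They hold over any open subset $U$ of $X$ or $X\times\mathbb R$, by the usual proofs with tubular neighbourhoods of variable radius.

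**(P1)** An oriented codimension-$c$ submanifold that is closed in $U$ is the zero set of a transverse section equal to $\infty$ outside a prescribed neighbourhood of it.

**(P2)** Two admissible transverse sections with the same oriented zero set are admissibly homotopic.

**(P3)** An admissible section is admissibly homotopic to a transverse one, relative to any closed set near which it is already transverse.

### 5.2 Extension, uniqueness and lifting

**Lemma 5.** *Let $Y$ be $X$ or $X\times\mathbb R$. Let $Z\subset Y$ be closed with $\dim Z\le\dim Y-q-2$, and let $V$ be an open neighbourhood of $Z$. For every section $s$ of $\mathcal P$ over $Y\setminus Z$, there is a section $\bar s$ over $Y$ whose restriction to $Y\setminus Z$ is homotopic to $s$ relative to $Y\setminus V$.*

*Proof.* Let $\widehat Y$ be the universal cover of a component of $Y$, and let $\widehat Z$ be the preimage of $Z$. Then $\dim\widehat Z\le\dim Z$. By Alexander duality,
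$$H_i(\widehat Y,\widehat Y\setminus\widehat Z;\mathbb Z)\cong\check H_c^{\dim Y-i}(\widehat Z;\mathbb Z)=0\qquad(i\le q+1).$$
The relative chain complex is free over the group ring of the fundamental group. So $H^i(Y,Y\setminus Z;\Lambda)=0$ for $i\le q+1$ and every local system $\Lambda$ on $Y$.

Consider the problem of extending $s$ over the mapping cylinder of $Y\setminus Z\to Y$. Because $P$ is simple, its homotopy groups form local systems on $Y$. The obstructions lie in $H^{i+1}(Y,Y\setminus Z;\pi_iP)$ for $1\le i\le q$, so they vanish.

We obtain a section $s'$ over $Y$ and a homotopy $h_t$ from $s'|_{Y\setminus Z}$ to $s$. Choose a continuous $\chi:Y\to[0,1]$ that is 0 near $Z$ and 1 outside $V$. Put $\bar s(y)=h_{\chi(y)}(y)$ off $Z$, and $\bar s=s'$ on $Z$. The required homotopy is $h_{(1-t)\chi(y)+t}(y)$. ∎

**Pinching a homotopy.** Let $Z_0,Z_1\subset Z$ be closed in $X$. Let $s_i$ be a section over $X\setminus Z_i$ for $i=0,1$, and let $h$ be a homotopy between their restrictions to $X\setminus Z$. Choose a continuous $\delta:X\to[0,\frac14]$ with zero set $Z$, and define
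$$S(x,t)=\begin{cases}s_0(x),&t\le\frac12-\delta(x),\\[2pt] h\Big(x,\dfrac{t-\frac12+\delta(x)}{2\delta(x)}\Big),&|t-\frac12|\le\delta(x),\\[6pt] s_1(x),&t\ge\frac12+\delta(x).\end{cases}$$
By the pasting lemma, $S$ is a continuous section over the complement of the closed set
$$\big(Z_0\times(-\infty,\tfrac12]\big)\cup\big(Z\times\{\tfrac12\}\big)\cup\big(Z_1\times[\tfrac12,\infty)\big).\tag{5.1}$$
It is admissible if $s_0$, $s_1$ and $h$ are. The larger set $Z$ appears only at time $\frac12$, so it does not gain a dimension.

**Lemma 6.** *Let $Z\subset X$ be admissible with $\dim Z\le d+1$. If two admissible sections of $\mathcal P$ over $X$ are admissibly homotopic over $X\setminus Z$, then they are admissibly homotopic over $X$.*

*Proof.* Pinch the homotopy with $Z_0=Z_1=\emptyset$. The set (5.1) is then $Z\times\{\frac12\}$, of dimension at most $d+1=(n+1)-q-2$. Apply Lemma 5 with $V=V'\times(0,1)$, where $V'$ is a neighbourhood of $Z$ with admissible closure. ∎

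**Lemma 7.** *Let $K$ be a triangulated $n$-dimensional submanifold with boundary in $X$, and put $K_e=K\setminus K^{(e)}$. Consider only sections and homotopies that equal $\infty$ on $\partial K\cap K_e$.*

*(a) Every section of $\mathcal P$ over $K_d$ is homotopic to a section of $\mathcal T$.*

*(b) Two sections of $\mathcal T$ over $K_{d+1}$ that are homotopic in $\mathcal P$ are homotopic in $\mathcal T$.*

*Proof.* In the barycentric subdivision, take the full subcomplex spanned by the barycentres of the simplices of dimension greater than $e$. It has dimension at most $n-e-1$. The space $K_e$ deformation retracts onto it, and the deformation preserves $\partial K\cap K_e$.

For $e=d$ the dimension bound is $q+1$, and for $e=d+1$ it is $q$. Since $(P,T)$ is $(q+1)$-connected, we can compress the section in (a), and the homotopy in (b), into $\mathcal T$ one cell at a time. ∎

### 5.3 The bijection

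Let $\Gamma$ be the set of admissible homotopy classes of admissible sections of $\mathcal P$ over $X$.

*Definition of $\Theta:\mathcal E^r_k(X)\to\Gamma$.* Given $M$, put $Z=\overline M\setminus M$. By (P1), $M$ is the zero set of an admissible transverse section $s_M$ over $X\setminus Z$. Since $\dim Z\le d=n-q-2$, Lemma 5 gives an admissible section of $\mathcal P$ over $X$ that is admissibly homotopic to $s_M$ off $Z$. By (P2) and Lemma 6, its class $\Theta(M)$ is independent of all choices.

Let $W$ be a concordance from $M_0$ to $M_1$. Since $\dim(\overline W\setminus W)\le(n+1)-q-2$, the same construction gives an admissible section over $X\times\mathbb R$. As $W$ is a product near $t=0$ and $t=1$, the restrictions to these two times represent $\Theta(M_0)$ and $\Theta(M_1)$. So $\Theta$ is well defined on concordance classes.

*Surjectivity.* Let $u$ be an admissible section of $\mathcal P$. Choose an admissible smooth codimension-zero submanifold $K$ whose interior contains the support of $u$. In the closed convention take $K=X$. Triangulate $K$ smoothly. The set $Z=K^{(d)}$ is $d$-small by (D2).

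Apply Lemma 7(a), extend by $\infty$ outside $K$, and apply (P3). This shows that $u|_{X\setminus Z}$ is admissibly homotopic to a transverse section of $\mathcal T$. Its zero set $M$ is closed in $X\setminus Z$, so it is an embedded pseudocycle. By (P2) and Lemma 6, $\Theta(M)=[u]$.

*Injectivity.* Suppose $\Theta(M_0)=\Theta(M_1)$. Put $Z_i=\overline{M_i}\setminus M_i$ and $s_i=s_{M_i}$. Then $s_0$ and $s_1$ are admissibly homotopic in $\mathcal P$ over $X\setminus(Z_0\cup Z_1)$.

Choose $K$ as before, with interior containing $Z_0$, $Z_1$ and the support of this homotopy. Smoothly triangulate $K'=K\setminus(Z_0\cup Z_1)$, and put
$$Z=Z_0\cup Z_1\cup(K')^{(d+1)}.$$
This set is closed in $X$, and it is $(d+1)$-small by (D2). By Lemma 7(b) for $K'$, the sections $s_0$ and $s_1$ are admissibly homotopic in $\mathcal T$ over $X\setminus Z$.

Pinch this homotopy. In each of the three meanings, the product of a $d$-small set with a half-line is $(d+1)$-small. So the set (5.1) is $(d+1)$-small. By (P3), make the pinched section transverse without changing it where $t\le\frac18$ or $t\ge\frac78$. Its zero set is a concordance from $M_0$ to $M_1$. This proves the second part of Theorem 4.

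*The case $r\le5$.* The Thom class $MSO(c)\to K(\mathbb Z,c)$ is a $(c+4)$-equivalence for every $c\ge1$ ([Th]; see also [ABCD]). Since $q\le c+3$, the space $P$ is a $K(\mathbb Z,c)$, and the involution acts on $\pi_c$ by $-1$.

By obstruction theory, $\Gamma$ is the degree-$c$ cohomology of $X$ with admissible supports and coefficients in the orientation system. Poincaré duality identifies this group with $H_k(X;\mathbb Z)$.

Off $\overline M\setminus M$, the class $\Theta(M)$ is the pullback of the twisted Thom class, which is dual to the fundamental class of $M$. So $\Theta(M)$ and $\Phi(M)$ have the same image in $H\mathbb Z_k[d]$. By Lemma 2 they are equal. Hence $\Phi$ is a bijection on $\mathcal E^r_k(X)$. ∎
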